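# Exact high-density stationary state of the asymmetric target process on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the target process a particle hops at a rate set by the occupation of the arrival site. For the totally asymmetric model with interaction strength $b$, Luck and Godrèche predicted that highly and weakly occupied sites alternate at high density. Their simulations suggested a Gamma law of shape 2 for the large occupations. We determine rigorously the high-density stationary state of every finite ring, for all $b>3$. On an even ring the alternation becomes perfect. The small occupations are independent and critical, and the large ones share the mass according to a symmetric Dirichlet law with parameter

$$\alpha=2-\frac{2(b+1)}{b(b-1)(b-2)+2}.$$

Letting the ring then grow gives a Gamma scaling function of shape $\alpha<2$, with $\alpha=21/13$ for $b=4$. An odd ring retains exactly one defect.

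## 1. Introduction

Most rigorous results on condensation in mass transport models start from an explicit stationary measure, as for the zero-range process [2, 3]. The target process of Luck and Godrèche [1] is among the simplest models for which no such measure is known. Its symmetric version shares the product measure of a zero-range process, but a bias destroys this property.

The central prediction of [1] in one dimension is the *alternating scenario*. At high density, big (B) sites alternate with small (S) sites, and the latter have the critical occupation law. The scenario was inferred from a comparison of currents and a linear stability analysis, and supported by simulations. The law of the B-sites, which carry almost all the mass, was only measured. It was found to be close to a simple trial function, which the authors suggested might be exact.

To our knowledge, the scenario has not been proved since, nor has this law been computed. Fajfrová, Gobron and Saada [4] characterize the generalized target processes that have product measures, and the present model is not among them. Diffusion limits on a fixed finite lattice are known for condensing zero-range processes [5, 6]. Kim and Seo [7] prove condensation for non-reversible inclusion processes without knowing their stationary measure. Malyshev, Menshikov, Popov and Wade [8] decompose finite exclusion systems into stable clouds, for rates that do not depend on the gaps. None of these results covers the present model.

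Here we prove the alternating scenario on every finite ring and find the law of the B-sites exactly. It differs from the trial function for every $b>3$. The density is sent to infinity before the size of the ring; the opposite order of limits is not treated.

Section 2 states the result and rewrites the model as a system of walkers, in which an S-site is a bound pair. Section 3 shows that bound pairs are stable whatever their surroundings. Section 4 derives their effective motion and shows that defects annihilate. Section 5 identifies the stationary state, and Section 6 compares it with [1].

## 2. The target process

### 2.1. Definition and known predictions

A ring of $M\ge3$ sites carries $N$ particles, with occupations $N_m$ and density $\rho=N/M$. A particle moves from $m$ to $m+1$ at rate

$$j_m=\mathbf 1\{N_m\ge1\}\,v(N_{m+1}),\qquad v(k)=\frac{k+1}{k+b+1}. \tag{2.1}$$

We write $w(k)=1-v(k)=b/(k+b+1)$. The generator is $\mathcal L$ and the stationary current is $J=\mathbb E j_m$. The chain is irreducible, so its stationary law is unique.

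For $b>1$ the critical law $f$ is defined by $f_{k+1}=v(k)f_k$, that is,

$$f_k=(b-1)\int_0^1(1-s)^{b-1}s^k\,ds,\qquad \sum_kv(k)f_k=1-f_0=\frac1b. \tag{2.2}$$

For $b>3$, summing under the integral gives

$$\sum_kkf_k=\rho_c=\frac1{b-2},\qquad \sum_kk^2f_k=\frac{b+1}{(b-2)(b-3)}. \tag{2.3}$$

It is predicted in [1] that the S-sites have law $f$, that $J\to1/b$, and that the law of $N_m/\rho$ approaches $\frac12\delta_0+F(x)\,dx$. The trial function proposed there is $F_0(x)=\frac12xe^{-x}$, whose second moment is $K_\infty=3$.

### 2.2. Main result

Set

$$\sigma^2=\frac{b(b-1)(b-2)+2}{b^2(b-2)(b-3)},\qquad \alpha=1+\frac{\rho_c}{\sigma^2}=2-\frac{2(b+1)}{b(b-1)(b-2)+2}. \tag{2.4}$$

For $b>3$ we have $1<\alpha<2$.

**Theorem.** *Fix $b>3$ and $M\ge3$, and let $N\to\infty$ in the stationary state.*

*(i) Let $M=2n$. Let $X_1,\dots,X_n$ be the occupations of the sublattice, even or odd, that holds more particles, and $a_1,\dots,a_n$ those of the other one. Then $(a,X/N)$ converges in law to $f^{\otimes n}\otimes\mu_\alpha$, where $\mu_\alpha$ has density*

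$$\frac{\Gamma(n\alpha)}{\Gamma(\alpha)^n}\prod_{j=1}^nx_j^{\alpha-1}\qquad\text{on}\quad x_j>0,\ \ \sum_jx_j=1. \tag{2.5}$$

*Moreover $J\to1/b$.*

*(ii) Let $M=2n+1$. Under any limit law on $(\mathbb N\cup\{\infty\})^M$, exactly $n$ occupations are finite. No two of them are adjacent, and they are independent with law $f$. There is thus exactly one BB bond, and $J\to(M-1+b)/(Mb)$.*

*(iii) For $0<\kappa<(b-3)/2$, the same limits hold for the law averaged over the time interval $[0,N^{2+\kappa}]$, from arbitrary initial configurations. Here $J$ is also averaged over the bonds.*

The marginals of (2.5) are Beta laws. On an even ring, therefore, $\mathbb E N_m^2/\rho^2\to2n(\alpha+1)/(n\alpha+1)$. Letting next $n\to\infty$ gives

$$F(x)=\frac{(\alpha/2)^\alpha}{2\,\Gamma(\alpha)}\,x^{\alpha-1}e^{-\alpha x/2},\qquad K_\infty=2+\frac2\alpha. \tag{2.6}$$

It suffices to prove (iii), uniformly in the initial configuration, since that configuration may be drawn from the stationary law. Throughout the proof we fix $p$, $q_*$ and $\Lambda\ge1$ such that

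$$2+\kappa<p,\qquad 2p<q_*<b+1-b/\Lambda. \tag{2.7}$$

Positive constants $c,C$ may depend on these numbers and on $b$ and $M$. They never depend on $N$ or on the configuration.

### 2.3. Walkers and pairs

Attach to the bond $(m,m+1)$ a *walker* at position $h_m$, with $N_m=h_{m-1}-h_m$ and $h_{m+M}=h_m-N$. Walker $m$ has the gap $N_m$ in front of it and the gap $N_{m+1}$ behind it. It carries a Poisson clock of rate 1, and at each tick it advances by one unit with probability $j_m$.

The walker is *blocked* if $N_m=0$. Its *delay* over a time interval is $\int(1-j_m)\,dt$. Its displacement is the elapsed time, minus the delay, plus a martingale with unit jumps occurring at rate at most 1.

Two consecutive walkers $m-1,m$ form a *pair*, with inner gap $N_m$. The pair is *closed* if $N_m=0$. We define its position as

$$z_m=h_m+\frac{g(N_m)}b,\qquad g(k)=bk+\frac{k(k+1)}2.$$

Since $g(k+1)-g(k)=k+b+1$, we have $b\mathcal Lz_m=j_{m-1}(N_m+b+1)-j_mN_m$. This gives the exact identity

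$$b\,\mathcal Lz_m=1+N_m\,w(N_{m+1})-\mathbf 1\{N_{m-1}=0\}(N_m+1). \tag{2.8}$$

Suppose that both outer gaps are infinite. The inner gap is then a birth-and-death chain with stationary law $f$, and $z_m-t/b$ is a martingale. When $N_m=k$, this martingale jumps by $(k+b+1)/b$ at rate $v(k)$, and by $-k/b$ at rate 1. By (2.3), its mean quadratic variation per unit time is

$$\frac1{b^2}\sum_kf_k\big[(k+1)(k+b+1)+k^2\big]=\sigma^2. \tag{2.9}$$

## 3. Stability of bound pairs

### 3.1. The process at infinite density

The rates extend continuously to gaps in the compact space $\mathbb N\cup\{\infty\}$. Infinite gaps stay infinite, and finite gaps stay finite.

**Lemma 1.** *Let $b>1$. Consider the ring with at least one infinite gap, or a finite segment between two infinite gaps. Under any invariant law, no two finite gaps are adjacent. Given their locations, the finite gaps are independent with law $f$.*

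*Proof.* Condition on the set of infinite gaps, and let $N_1,\dots,N_s$ be a maximal block of finite ones. Stationarity gives

$$\mathbb E[j_{m-1};N_m=k]=\mathbb E[j_m;N_m=k+1].$$

Summing over $k$ shows that $\mathbb Ej_0=\dots=\mathbb Ej_s$.

For $m=s$ the relation gives $\mathbb P(N_s=k+1)\le v(k)\mathbb P(N_s=k)$. Hence $\mathbb P(N_s=0)\ge f_0$, and $\mathbb Ej_s\le1/b$.

For $m=1$ it reads $v(k)\mathbb P(N_1=k)=\mathbb E[v(N_2);N_1=k+1]$. If $s\ge2$ then $v(N_2)<1$, so $\mathbb P(N_1=k)/f_k$ is nondecreasing and not constant. As $v$ is strictly increasing, $\mathbb Ej_0=\mathbb Ev(N_1)>1/b$, a contradiction.

Thus $s=1$, and the finite gaps evolve as independent chains with stationary law $f$. ∎

The lemma excludes SS bonds but says nothing about BB bonds. Removing those requires quantitative estimates.

### 3.2. Odd groups break up

**Lemma 2.** *There is a constant $C_0$ with the following property. Take consecutive walkers $1,\dots,s$, with $s\ge3$ odd, and let $D\ge1$. Suppose that, before a stopping time $S$, walker 1 is not blocked, $h_1-h_s\le D$, and $N_{s+1}\ge C_0D$. If one of $N_2,\dots,N_s$ vanishes at time 0, then $\mathbb ES\le CD$.*

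*Proof.* Put $\ell_m=1-j_m$ and $V=\min_{2\le m\le s}\lambda^{-m}g(N_m)$. Let $m$ attain the minimum, so that $\mathcal LV\le\lambda^{-m}\mathcal Lg(N_m)$.

If $N_m\ge1$, taking $\lambda$ and $C_0$ large makes $N_{m+1}/N_m$ as large as we please. Then (2.8) gives

$$\mathcal Lg(N_m)\le1-b+(N_m+b)\,w(N_{m+1})\le-(b-1)/2.$$

If $N_m=0$, then $\mathcal Lg(N_m)\le1=\ell_m$. In both cases

$$\mathcal LV\le-c+C_1\sum_{m=1}^s\ell_m,$$

with constants that do not change when $C_0$ is increased.

Now set $G=\sum_mh_m-s\sum_m(-1)^{m-1}h_m$ and $\psi=\sum_m(-1)^{m-1}\ell_m$. Since $s$ is odd, $|G|\le CD$ and $\mathcal LG=-\sum_m\ell_m+s\psi$.

Let $P_t$ be the semigroup of the inner gaps when both outer gaps are infinite. By Lemma 1, $\psi$ has mean zero under each of its invariant laws: an unpaired walker contributes nothing, and the two members of a pair cancel. By compactness, $t^{-1}\int_0^tP_r\psi\,dr\to0$ uniformly.

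Given $\varepsilon>0$, take $t$ large and put $U=-t^{-1}\int_0^t(t-r)P_r\psi\,dr$. This bounded function satisfies $|\psi-\mathcal LU|\le\varepsilon$ for the isolated group. For large $C_0$ the same bound holds with $2\varepsilon$ in the actual system, before $S$. For small $\varepsilon$ we obtain

$$\mathcal L(V+C_1G-C_1sU)\le-c/2.$$

Since $V\ge0$ and $V(0)=0$, Dynkin's formula concludes the proof. ∎

### 3.3. Inner gaps grow at most diffusively

Consider disjoint pairs $1,\dots,r$. Pair $i$ has inner gap $a_i$ and the gap $X_i$ behind it. Put $A_i=\max_{j\ge i}a_j$, with $A_{r+1}=0$, and $A=A_1$. The pairs are divided into *trains*, within which pair $i+1$ lies immediately behind pair $i$. Lemmas 3 and 5 rest on one assumption.

> **(H)** Before a stopping time $\vartheta$, the gap behind each train exceeds $\Lambda(1+A)$.

Nothing is assumed about the gaps in front of the trains, or between the pairs of a train. Define the largest rise of $a_i$ by

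$$I_i(t)=\max_{s\le s'\le t\wedge\vartheta}\big(a_i(s')-a_i(s)\big).$$

An event is called *overwhelming* if its complement has probability $O(t^{-\gamma})$ for every $\gamma$, uniformly in the initial configuration.

**Lemma 3.** *For $\varepsilon>0$ and $t\ge1+A_{i+1}(0)^2$, the event $I_i(t)\le t^{1/2+\varepsilon}$ is overwhelming.*

*Proof.* We use downward induction on $i$, and take $t$ large. Put

$$\eta=t^{\varepsilon/(2M+5)},\qquad k=2\eta\sqrt t,\qquad L_l=k\eta^{2l+2},\qquad D_l=2Mk\eta^{2l}.$$

By induction, it is overwhelming that $A_{i+1}\le k$ up to time $t\wedge\vartheta$. By the exponential martingale inequality, it is overwhelming that the walkers' martingales oscillate by at most $k$. We stop the process if either bound fails.

Consider a maximal time interval on which $a_i\ge L_M$. During it the rear walker $x$ of pair $i$ is not blocked, and by (H) the gap behind its train exceeds $L_M$. We bound the delay of $x$ by cutting the interval into phases.

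At the start of a phase, let $l\ge0$ be the least index with $X_{i+l}\ge L_l$. The phase ends when the interval ends, when some $X_{i+l'}$ with $l'<l$ reaches $L_{l'}$, or when $X_{i+l}<L_l/2$. During the phase, $x$ and the next $l$ pairs form an odd group of diameter at most $D_l$. The gap behind this group is at least $L_l/2\ge C_0D_l$.

If $l=0$, the last walker of the group is never blocked. If $l\ge1$, Lemma 2 applies whenever it is blocked. From any stopping time on, its remaining blocked time in the phase thus has conditional mean at most $CD_l$. Iterating Markov's inequality gives an exponential tail, so it is overwhelming that the blocked time is at most $\eta D_l$. The rest of its delay is at most $2bt/L_l\le k$.

Since the group has diameter at most $D_l$, the delay of $x$ in the phase is at most $C\eta D_l$. Also, $X_{i+l}$ decreases by at most $C\eta D_l<L_l/2$, which rules out the third way of ending the phase. Hence $l$ strictly decreases from phase to phase, and the total delay of $x$ over the interval is at most $L_M$.

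It follows that $a_i$ rises by at most $L_M+2k$ within the interval. It is overwhelming that there are at most $2Mt$ such intervals. A union bound gives $I_i(t)\le3L_M\le t^{1/2+\varepsilon}$. ∎

Applying the lemma at dyadic times, we obtain a random variable $\Gamma_\varepsilon$, with all moments uniformly bounded, such that

$$I_i(t)\le\Gamma_\varepsilon\,\big(1+t+A_{i+1}(0)^2\big)^{1/2+\varepsilon}\qquad\text{for all }t\ge0. \tag{3.1}$$

### 3.4. The time needed to close all pairs

We first show that an unblocked walker escapes from a pair behind it.

**Lemma 4.** *Let a family of pairs be closed at $T_0=0$, and let $T_{k+1}$ be the first time $\ge T_k+1$ at which they are all closed. Let $X$ be the gap between one of these pairs and a walker just in front of it, which does not belong to the family. Suppose that this walker is not blocked before a stopping time $S$, and that the increments of $T_k\wedge S$ have bounded conditional second moments. Then:*

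*(a) the mean number of $k$ with $T_k<S$ and $X(T_k)=x$ is bounded uniformly in $x$;*

*(b) the mean delay of the walker up to time $t\wedge S$ is at most $C\log(2+t)$.*

*Part (a) also holds if the walker's rate is multiplied by $1-\theta$, with $\theta\ge0$ small.*

*Proof.* The number of clock ticks in an interval $[T_k,T_{k+1}\wedge S]$ has bounded conditional second moment. Distinguishing whether it exceeds $X(T_k)/2$, we find that $\int w(X)\,dt$ over the interval has conditional mean at most $C/(1+X(T_k))$.

The drift of $X$ is at least $w(a)-w(X)-\theta$, where $a$ is the inner gap of the pair. With probability $e^{-M}$ no clock ticks during the first unit of time. In that case $\int w(a)\,dt\ge w(0)$, unless $S$ occurs.

Stop $X$ at $S$, and add 1 to its increment in the interval containing $S$ and in every later one. The resulting sequence has increments of bounded second moment. Their conditional mean is at least $c>0$ when $X\ge x_0$, for some constant $x_0$. By Doob's inequality on dyadic blocks, the probability of ever descending by $B$ from a level above $x_0+B$ is at most

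$$\sum_l\frac{C2^l}{(B+c2^l)^2}\le\frac CB.$$

Fix $B$ so that this is at most $1/2$. From any level $x$, with probability bounded below, the walker makes more than $x_0+B$ jumps in one unit of time while no other clock ticks, or else $S$ occurs. Each visit to $x$ is therefore the last one with probability bounded below. This proves (a).

At most $t+1$ intervals begin before time $t$. The mean delay is thus at most $C\sum_{x\le t}(1+x)^{-1}+C$, which proves (b). ∎

Let $R_i$ be the first time $\ge1$ at which $A_i=0$, or $\vartheta$ if that comes earlier.

**Lemma 5.** *Under (H), for $4<q<q_*$ and $\varepsilon>0$,*

$$\|R_i\|_{q/2}\le C_{q,\varepsilon}\,(1+A_i(0))^{2+\varepsilon}.$$

*Proof.* We use downward induction, starting from $R_{r+1}=1\wedge\vartheta$. Write $a=a_i$, and set $a=0$ from time $\vartheta$ on. Let $T_0=R_{i+1},T_1,\dots$ be the successive closing times of the pairs $j>i$, as in Lemma 4, stopped at $\vartheta$.

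Use the induction hypothesis with a slightly larger $q$, together with (3.1) and Hölder's inequality. This gives

$$\|a(T_0)\|_q\le C(1+A_i(0))^{1+\varepsilon/2}.$$

It also shows that each interval $[T_k,T_{k+1}]$ has conditionally bounded duration in $L^{q/2}$, and that the rise of $a$ within it is conditionally bounded in $L^q$.

Start at some $T_k$, taken as the origin of time, with $a=K$ large. Let $S$ be the first of $K^2$, $\vartheta$, and the exit time of $a$ from $(K/2,2K)$. Blocking can only lower the rate at which $a$ increases. Before $S$, therefore,

$$\mathcal La^{q_*}\le q_*(q_*-1-b)\,a^{q_*-2}+Ca^{q_*-3}+q_*a^{q_*-1}w(X_i).$$

If pair $i$ ends its train, then $w(X_i)\le b/(\Lambda a)$, and the right side is at most $-cK^{q_*-2}$ by (2.7). Otherwise Lemma 4 gives $\mathbb E\int_0^Sw(X_i)\,dt\le C\log K$. In both cases $Y=a(S)/K$ obeys

$$\mathbb EY^{q_*}\le1-c\,\mathbb ES/K^2+C\log K/K.$$

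By strict concavity,

$$Y^q\le1+\frac q{q_*}(Y^{q_*}-1)-c\,\mathbf 1\{|Y-1|\ge1/2\}.$$

Either $S=K^2$ or $|Y-1|\ge1/2$. Hence $\mathbb EY^q\le1-c$ for large $K$.

Now wait for the first closing time at or after $S$. Call $K'$ the value of $a$ at that time and $W$ the total time elapsed. At most $K^2+1$ intervals are involved, so the additional rise has $L^q$ norm $O(K^{2/q})=o(K)$. For $K$ at least some constant $K_0$, we thus have

$$\mathbb EK'^q\le(1-c)K^q,\qquad \mathbb EW^{q/2}\le CK^q.$$

If $K<K_0$, we instead run a single interval. Then $\mathbb EK'^q$ and $\mathbb EW^{q/2}$ are bounded. With probability bounded below, the rear walker of pair $i$ jumps $K$ times in the first unit of time and no other clock ticks, so that $R_i$ is reached.

Iterate these rounds. Let $V_l$ equal $B+a^q$ after $l$ rounds if $R_i$ has not yet been reached, and 0 otherwise. For $B$ large, both cases give $\mathbb E[V_{l+1}\mid\text{past}]\le(1-c)V_l$. Minkowski's inequality yields

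$$\|R_i-T_0\|_{q/2}\le C\sum_l(\mathbb EV_l)^{2/q}\le C\|1+a(T_0)\|_q^2,$$

which completes the induction. ∎

## 4. Dynamics of defects

### 4.1. Monomers and dimers

We partition the walkers into *objects* of two species: *monomers*, which are single walkers, and *dimers*, which are pairs. This marking has no effect on the dynamics. Let $A$ be the largest inner gap of a dimer, with $A=0$ if there is none. Initially every walker is a monomer.

Whenever the gap in front of a monomer is at most $\Lambda(1+A)$, we make a *switch*: this monomer and the walker in front of it become a dimer. There are two cases.

- If that walker was a monomer, the switch is a *merger*.
- If it belonged to a dimer, its former partner becomes a monomer. We regard this as the same monomer having *crossed* the same dimer.

Simultaneous switches are made one at a time, in a fixed order. The number of monomers never increases and has the parity of $M$. An isolated monomer is a BB defect, and crossings correspond to the motion of defects described in [1].

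Time is divided into *steps*. A step starts with $A=0$, and ends at the first time, at least one unit later, at which $A=0$ again. Let $R$ be its duration, and define its *size* as

$$\Xi=1+R+(\text{number of clock ticks})+\max A^2.$$

We *abort* the construction as soon as the running size of a step reaches $N/(10M)$. The position $y$ of a monomer is that of its walker. The position $z$ of a dimer is that defined in Section 2.3.

**Lemma 6.** *For large $N$, $\mathbb E\,\Xi^p\le C$ uniformly in the state at the start of the step. Every object moves by at most $C\Xi$ during the step.*

*Proof.* Up to the $(M^2+1)$th switch, or the abort, the walkers representing any object are displaced by at most $N/(10M)+C\sqrt N$. This is too little for a monomer to cross the same dimer twice. Counting couples and mergers, we see that a step contains at most $M^2$ switches. The bound on displacements follows.

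Between switches, (H) holds with $\vartheta$ the next switch or the abort. If monomers are present, take the maximal strings of dimers as trains. Otherwise, cut the ring at the largest gap, which remains of order $N$.

A switch multiplies $1+A$ by at most $1+\Lambda$. Suppose that $(1+A)^2$ has bounded moments of every order below $q_*/2$ just after a switch. By Lemma 5 and (3.1), so do the time until the next switch or the end of the step, and the maximum of $A^2$ over that time. We iterate this at most $M^2+1$ times. Finally, the Burkholder–Davis–Gundy inequality bounds the moments of the number of ticks by those of $R$. ∎

In particular, a step is aborted with probability at most $CN^{-p}$.

### 4.2. Effective motion

For use in Section 4.4, we allow one monomer to be *slowed*: its rate is multiplied by $1-\theta$, with $0\le\theta\le\log N/N$. Lemma 6 is unaffected, because the estimates behind it involve only the rates of walkers in dimers.

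At the start of a step, let $d$ be the smallest gap between consecutive objects, and $X$ the gap behind the object under consideration. The symbol $\Delta$ denotes an increment over the step, which is cut short if a merger occurs. Expectations of increments are conditional on the starting state.

We write $o_d$ for any bounded quantity that tends to zero as $d\to\infty$, uniformly in everything else. We write $e$ for any quantity of the form $o_d/(1+d)$.

Let $r$ be the number of dimers. Let $\tau$ be the mean duration of a step in the *free system*, where all gaps between objects are infinite.

**Lemma 7.** *For dimers and monomers respectively,*

$$\mathbb E[\Delta z-R/b]=\frac{\tau\rho_c}{1+X}+e,\qquad \mathbb E[\Delta y-R]=-\frac{\tau b}{1+X}+e. \tag{4.1}$$

*For a slowed monomer there is an additional term in $[-C\theta,-\theta/2]$. Moreover, for bounded $G$,*

$$\mathbb E\big[(\Delta z_i-R/b)(\Delta z_j-R/b)\big]=\tau\sigma^2\delta_{ij}+o_d, \tag{4.2}$$

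$$\mathbb E\int_0^RG(a_1,\dots,a_r)\,dt=\tau f^{\otimes r}(G)+o_d. \tag{4.3}$$

*Proof.* Take $d$ large. Until the running size reaches $cd$, with $c$ small, there is no switch, and the gaps between objects stay within a factor 2 of their initial values. The rest of the step contributes at most $C\,\mathbb E[\Xi;\Xi\ge cd]=O(d^{1-p})$ to first moments. This is of type $e$ because $p>2$.

Up to that time, (2.8) shows that the left sides of (4.1) equal $b^{-1}\mathbb E\int a\,w(X(t))\,dt$ and $-\mathbb E\int w(X(t))\,dt$. Slowing adds $-\theta\,\mathbb E\int v(X(t))\,dt$.

Run the free system with the same clocks. On any bounded time interval, the two systems make the same jumps with probability tending to 1 as $d\to\infty$. Also $(1+X)w(X(t))$ is bounded up to the cutoff and tends to $b$. By Lemma 6, $\Xi^2$ is uniformly integrable. All the expectations, multiplied by $1+X$ in the case of (4.1), can therefore be evaluated in the free system.

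There a step is a regeneration cycle of independent chains with stationary law $f$. The cycle formula gives (4.3) and $\mathbb E\int_0^Ra\,dt=\tau\rho_c$. Together with (2.9), it also gives (4.2). ∎

### 4.3. Time spent at short distances

A *run* consists of at most $T$ consecutive steps. It ends at the first merger or abort, or at any earlier stopping index. For a function $G$ of the state, let $\langle G\rangle$ be the expected sum of its values at the starts of these steps. Put

$$Q=\Big\langle\frac1{1+d}\Big\rangle,\qquad H=\begin{cases}N+T/N&\text{if there is no monomer,}\\ N+T\log N/N&\text{otherwise.}\end{cases}$$

**Lemma 8.** *As $N\to\infty$, we have $Q\le CH$ and $\langle|e|\rangle=o(H)$, uniformly in $T$, $\theta$ and the initial state.*

*Proof.* We first show that

$$Q\le CH+C\langle|e|\rangle. \tag{4.4}$$

*Objects of different species.* Let $\zeta=y-z$, and let $\|\zeta\|$ be its distance to $N\mathbb Z$, so that $\|\zeta\|\ge d$. By Lemma 7, $\mathbb E\Delta\zeta=u\tau+o_d$, where $u=1-1/b$. Let $\omega$ be one of the $N$-periodic functions

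$$\omega_\lambda(\zeta)=\frac1{\lambda+\|\zeta\|}\quad(\lambda\ge1),\qquad \omega_+(\zeta)=\frac1{1+\zeta}\quad(0\le\zeta<N).$$

Let $\bar\omega$ be its mean, and $\phi$ the primitive of $\omega-\bar\omega$ vanishing at 0. Then $\phi$ is periodic and $|\phi|\le C\log N$.

The first-order Taylor remainder of $\phi$ is at most $C(\Delta\zeta)^2/(1+d)^2$ if $|\Delta\zeta|<d/2$, and at most $|\Delta\zeta|$ otherwise. By Lemma 6 its mean is of type $e$. Hence

$$\mathbb E\Delta\phi=u\tau\,\omega(\zeta)-\bar\omega\,\mathbb E\Delta\zeta+e. \tag{4.5}$$

Summing over the run gives

$$\langle\omega_\lambda(\zeta)\rangle\le C\Big[\log N+\frac TN\log\Big(1+\frac N\lambda\Big)+\langle|e|\rangle\Big]. \tag{4.6}$$

*Objects of the same species.* Let their positions be $y_1\ge\dots\ge y_m\ge y_{m+1}=y_1-N$, with $m\ge2$, and put $Y_j=y_j-y_{j+1}$. Define

$$\Psi=\frac1m\sum_jy_j-\frac N\beta\log\sum_j\exp\Big(\beta\Big(\frac{y_j}N+\frac jm\Big)\Big).$$

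This function is translation invariant and of size $O(N)$. Its first derivatives are bounded by 1, and its second derivatives are $O(1/N)$. If $Y_j\le N/(2m)$, then $\partial_j\Psi\ge1/m-e^{-\beta/(2m)}\ge1/(2m)$ for a large constant $\beta$. Consequently

$$\sum_j\frac{\partial_j\Psi}{1+Y_j}\ge\frac1{2m}\sum_j\frac1{1+Y_j}-\frac CN.$$

The gap behind object $j$ equals $Y_j$ unless an object of the other species intervenes. By (4.1), $\mathbb E\Delta\Psi$ is therefore $\tau\rho_c$ or $-\tau b$ times the left side. The error is $O(1/N+\theta+\sum\omega_1(\zeta))+e$, where the sum runs over monomer–dimer couples. Summing over the run and using (4.6) gives $\langle1/(1+Y_j)\rangle\le CH+C\langle|e|\rangle$. Together with (4.6), this proves (4.4).

It now suffices to prove that, for each fixed $\ell$,

$$\langle\mathbf 1\{d\le\ell\}\rangle=o(Q+H). \tag{4.7}$$

Indeed, this implies $\langle|e|\rangle=o(Q+H)$, and (4.4) then gives both assertions.

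*Gaps adjacent to a monomer.* Between two crossings of the same dimer, a monomer must gain a full lap on it. By Lemma 6, the mean number of switches in the run is thus at most $C(1+T/N)$.

If the gap in front of a monomer is at most $\ell$, the step contains a switch with probability at least $c_\ell>0$. If a dimer lies just behind a monomer, Lemma 4(a) applies to the gap between them until the next switch. The mean number of steps starting with a gap $\le\ell$ next to a monomer is therefore at most $C_\ell(1+T/N)$. This is $o(H)$ when monomers are present.

*Gaps between dimers.* Order the dimers so that $z_j\ge z_{j+1}$ and $z_{j+r}=z_j-N$. Put $Z=z_j-z_{j+m}$. We show by downward induction on $m$ that $\langle\mathbf 1\{Z\le\ell\}\rangle=o(Q+H)$ for all $j$ and $\ell$. The case $m=r$ is trivial, since then $Z=N$.

For $1\le m<r$, let $d'$ be the least of $z_{j-1}-z_j$, $z_{j+m}-z_{j+m+1}$ and all the gaps adjacent to monomers. We claim that

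$$\mathbb E\Delta Z\ge c_\ell\,\mathbf 1\{Z\le\ell\}-\frac{C_\ell}{1+d'}. \tag{4.8}$$

Only large $d'$ needs an argument. Stop the step when its size reaches $cd'$, at a cost $O(1/d')$. Until then there is no switch, and the front walker of dimer $j$ is not blocked. By (2.8), the drift of $Z$ is at least

$$b^{-1}\big[a_j\,w(X_j)-a_{j+m}\,w(X_{j+m})\big].$$

The second term contributes $O(1/d')$. The first is nonnegative. If $Z\le\ell$, it contributes at least $w(\ell)/(2b)$ on the event that dimer $j$ opens before time $1/2$ and no other tick occurs before time 1. This proves (4.8).

Let $G'=1$ on $(-\infty,\ell]$, and $G'(Z)=\max\{0,\,1-\varepsilon\log\frac{1+Z}{1+\ell}\}$ beyond. Thus $G'$ vanishes above some $B=B(\varepsilon,\ell)$. The first-order Taylor remainder of $G$ is at most $2\varepsilon(\Delta Z)^2/(1+Z)$ if $|\Delta Z|\le(1+Z)/2$, and at most $\varepsilon|\Delta Z|\log(3|\Delta Z|)$ otherwise. Its mean is at most $C\varepsilon/(1+d)$.

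Summing $\mathbb E\Delta G$ over the run gives, for any $\ell'$,

$$c_\ell\langle\mathbf 1\{Z\le\ell\}\rangle\le B+C\varepsilon Q+C_\ell\langle\mathbf 1\{Z\le B,\ d'\le\ell'\}\rangle+\frac{C_\ell(1+B)}{\ell'}\,Q.$$

The third term is $o(Q+H)$, by the induction hypothesis and the estimate for monomers. Divide by $Q+H$, and let $N\to\infty$, then $\ell'\to\infty$, then $\varepsilon\to0$. This completes the induction, and the case $m=1$ gives (4.7). ∎

### 4.4. Annihilation

All isolated monomers travel at the same speed, so they can meet only through small corrections to their motion. Crossing a dimer delays a monomer by an amount of order $\log N$. The next proof shows that these delays cancel between two monomers, so that a very weak bias is enough to force a merger.

**Lemma 9.** *Let $\varepsilon>0$ and let $N$ be large. From the start of any step with at least two monomers, a merger occurs within $N^2$ steps with probability at least $N^{-\varepsilon}$.*

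*Proof.* Choose consecutive monomers $y$ and $y'$ with $N/M\le y-y'\le N$. Slow the rear one, $y'$, with $\theta=\gamma\log N/N$, where $0<\gamma\le1$ is fixed. Consider a run with $T=\lceil6N/\theta\rceil$, stopped also if $y-y'<N/(2M)$. Then $T=o(N^2)$ and $H=O(N)$. Lemma 8 gives $Q=O(N)$ and $\langle|e|\rangle=o(N)$.

Let $\phi_+$ be the periodic primitive associated with $\omega_+$, and define

$$Y=y-y'+\frac bu\sum_j\big[\phi_+(y-z_j)-\phi_+(y'-z_j)\big].$$

Thus $Y=y-y'+O(\log N)$. For $d>0$, the gaps $X$ and $X'$ behind the two monomers satisfy

$$\frac1{1+X}\le\sum_j\omega_+(y-z_j)+\frac{2M}N,\qquad \frac1{1+X'}\ge\max_j\omega_+(y'-z_j).$$

Insert these bounds in (4.1) and (4.5). The terms containing $\bar\omega_+$ combine into a multiple of $\bar\omega_+\,\mathbb E[\Delta y-\Delta y']$, which is $o(\theta)+e$. We obtain

$$\mathbb E\Delta Y\ge\frac\theta3-\frac CN-|e|-C\sum_{i<j}m_{ij},\qquad m_{ij}=\min\{\omega_1(y'-z_i),\,\omega_1(y'-z_j)\}. \tag{4.9}$$

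We claim that $\langle m_{ij}\rangle=o(N)$. Put $\lambda=N/\log^2N$. If $\|z_i-z_j\|\ge\lambda$, then

$$m_{ij}\le3\omega_\lambda(y'-z_i)+3\omega_\lambda(y'-z_j),$$

and this contributes $o(N)$ by (4.6).

For the remaining steps, take a smooth periodic cutoff $\chi(z_i-z_j)$, equal to 1 within distance $\lambda$ and to 0 beyond $2\lambda$, with $|\chi'|\le C/\lambda$ and $|\chi''|\le C/\lambda^2$. Let $\phi_1=\phi_1(y'-z_i)$ be the primitive associated with $\omega_1$. Lemmas 6 and 7 give

$$|\mathbb E\Delta\chi|\le\frac C{\lambda(1+d)}+\frac C{\lambda^2},\qquad \mathbb E|\Delta\chi\,\Delta\phi_1|\le\frac{C\log N}{\lambda(1+d)}.$$

Also $\langle\chi\rangle\le(1+2\lambda)Q=O(\lambda N)$. Summing $\mathbb E\Delta(\chi\phi_1)$ and using (4.5), we get

$$\langle\chi\,\omega_1(y'-z_i)\rangle=O\Big(\log N\Big[1+\lambda+\frac N\lambda+\frac T{\lambda^2}\Big]\Big)+o(N)=o(N).$$

This proves the claim.

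The negative terms in (4.9) thus have total expectation $o(N)$. The martingale part of $Y$ has maximum $O(\sqrt T)=o(N)$ in $L^2$. With probability tending to 1, we therefore have, for every $k$ in the run,

$$y-y'\ge\frac{3N}{4M}+\frac{k\theta}3\qquad\text{after $k$ steps.}$$

On this event the lower barrier is not hit. Nor can the run last $T$ steps, since $y-y'\le N$. An abort has probability $O(TN^{-p})\to0$. In the slowed dynamics, a merger hence occurs with probability at least $1/2$.

It remains to remove the slowing. Since $(1-\theta)\log(1-\theta)+\theta\le\theta^2$, the relative entropy $\mathcal S$ of the slowed run with respect to the original dynamics satisfies $\mathcal S\le C\theta^2T\le C\gamma\log N$, with $C$ independent of $\gamma$. By the entropy inequality, the merger has probability at least $\exp(-2\mathcal S-2\log2)\ge\frac14N^{-2C\gamma}$ in the original dynamics. Choosing $\gamma$ small concludes the proof. ∎

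## 5. The stationary state

### 5.1. Alternation

Put $t_N=N^{2+\kappa}$, and start from any configuration. At most $t_N+1$ steps begin before time $t_N$. By Lemma 6 and (2.7), the probability that one of them is aborted tends to zero.

Apply Lemma 9, with $\varepsilon=\kappa/4$, to successive blocks of $N^2$ steps. With probability tending to 1, at most one monomer remains after $\lceil N^{2+\kappa/2}\rceil$ steps. These steps take mean time $o(t_N)$. By parity, no monomer remains if $M$ is even, and exactly one if $M$ is odd.

Start a run at this point, and end it with the step containing time $t_N$, so that we may take $T=\lceil t_N\rceil+1$. Lemma 8 gives $Q=o(t_N)$, and hence $\langle|o_d|\rangle=o(t_N)$. In the time-averaged law, all gaps between objects therefore diverge. By (4.3), the inner gaps of the $n$ dimers have limit law $f^{\otimes n}$.

The limiting mean speed of a walker is $1/b$ in a dimer and 1 for a monomer. This proves the assertions on $J$ and all assertions on odd rings.

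### 5.2. The equation for the big sites

Let $M=2n$. The inner gaps of the dimers are $O(\sqrt N)$ and occupy one sublattice, which is therefore the lighter one. At the start of a step, the other sublattice has occupations $X_j=z_j-z_{j+1}$, with sum $N$.

Define a measure on the simplex by $\mu_N(\Phi)=\tau\langle\Phi(X/N)\rangle/t_N$. Let $\Phi$ be Lipschitz and $G$ bounded. By (4.3) and Lemma 6, the expected time average of $\Phi(X/N)G(a)$ is

$$\mu_N(\Phi)\,f^{\otimes n}(G)+o(1).$$

In particular the mass of $\mu_N$ tends to 1. It remains to show that every limit point $\mu$ of $\mu_N$ equals $\mu_\alpha$.

Moving dimer $j$ forward acts on $x=X/N$ through $D_j=\partial_j-\partial_{j-1}$. Since $\sum_jD_j=0$, the common displacement $R/b$ drops out. For smooth, compactly supported $\Phi$ on the hyperplane $\sum_jx_j=1$, equations (4.1) and (4.2) give

$$\frac{N^2}\tau\,\mathbb E\Delta\Phi=\sum_j\Big[\frac{\sigma^2}2D_j^2\Phi+\frac{\rho_c}{x_j+1/N}D_j\Phi\Big]+Ne+o_d+o(1). \tag{5.1}$$

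The last term is the Taylor remainder, which is at most $C\,\mathbb E[\Xi^2\min(1,\Xi/N)]$.

Sum (5.1) over the run and multiply by $\tau/t_N$. The left side telescopes and is $O(N^{-\kappa})$. Since now $H=O(t_N/N)$, Lemma 8 shows that the error terms vanish in the limit.

The same lemma shows that the measures $\mu_N(dx)/(x_j+1/N)$ have bounded mass. Thus $\int x_j^{-1}d\mu<\infty$. Along a subsequence, these measures converge to $x_j^{-1}\mu+\nu_j$, where $\nu_j\ge0$ is carried by the face $x_j=0$. We arrive at

$$\int\mathcal A\Phi\,d\mu+\rho_c\sum_j\int D_j\Phi\,d\nu_j=0,\qquad \mathcal A=\sum_j\Big[\frac{\sigma^2}2D_j^2+\frac{\rho_c}{x_j}D_j\Big]. \tag{5.2}$$

The boundary measures vanish. To see this, take $\Phi=\varepsilon\chi(x_j/\varepsilon)G(x)$, with $\chi$ and $G$ smooth and compactly supported, and $\chi'(0)=1$. Then

$$|\mathcal A\Phi|\le C\,\mathbf 1\{x_j\le C\varepsilon\}\sum_ix_i^{-1},$$

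so the first integral in (5.2) tends to zero with $\varepsilon$. In the limit the other terms give $\nu_j=\mathbf 1\{x_j=0\}\,\nu_{j+1}$. Going around the ring, $\nu_1\le\nu_2\le\dots\le\nu_1$. All the $\nu_j$ are thus equal, and are carried by the intersection of all the faces, which is empty.

Hence $\mu$ is a probability measure on the open simplex such that

$$\int\sum_jx_j^{-1}\,d\mu<\infty,\qquad \int\mathcal A\Phi\,d\mu=0\quad\text{for all smooth }\Phi. \tag{5.3}$$

### 5.3. Solution of the equation

The operator $\mathcal A$ describes Brownian particles, each repelled by the one behind it with a force inversely proportional to their distance. On the line, Gorin and Shkolnikov [10] obtained this system, with Gamma-distributed gaps, at the edge of multilevel Dyson Brownian motion. Its product form is an instance of the skew symmetry studied by O'Connell and Ortmann [9]. The dynamical results of [10] assume $\alpha\ge2$ in our notation, so we give a direct proof of what is needed here.

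**Lemma 10.** *The measure $\mu_\alpha$ is the only solution of (5.3).*

*Proof.* The function $m=\prod_jx_j^{\alpha-1}$ vanishes on the boundary, and each $m/x_j$ is integrable because $\alpha>1$. Integrating by parts once, and using $\sigma^2(\alpha-1)=\rho_c$, we get

$$\int m\,\mathcal A\Phi=\frac{\rho_c}2\sum_j\int m\Big(\frac1{x_j}+\frac1{x_{j-1}}\Big)D_j\Phi=\frac{\sigma^2}2\sum_j\int\partial_j\Phi\;(\partial_{j-1}-\partial_{j+1})m.$$

Here $\Phi$ is extended smoothly off the hyperplane. The derivative $\partial_{j-1}-\partial_{j+1}$ is tangent to the simplex, so we may integrate by parts again. The result vanishes because $\sum_j(\partial_{j-1}-\partial_{j+1})\partial_j=0$. Thus $\mu_\alpha$ solves (5.3).

For uniqueness we use the superposition principle [11, Theorem 2.5]. Consider a weakly continuous family of probability measures on a Euclidean space that solves a Fokker–Planck equation on $[0,t]$. If the coefficients are integrable against this family in space and time, then it is the family of marginals of a continuous solution of the associated martingale problem.

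Apply this on the hyperplane $\sum_jx_j=1$ to two solutions $\mu,\mu'$ of (5.3), viewed as constant in time. We obtain processes $x,x'$ on $[0,t]$ with these marginals. Each is the sum of its initial value, its integrated drift, and a Brownian motion with the same constant covariance. Couple them so that the two Brownian paths coincide. Then, for almost every time $s$,

$$\frac d{ds}(x_j-x_j')=\gamma_j-\gamma_{j+1},\qquad \gamma_j=\rho_c\Big(\frac1{x_j}-\frac1{x_j'}\Big).$$

Since $\sum_j(x_j-x_j')=0$, we can write $x_j-x_j'=\xi_j-\xi_{j+1}$, with absolutely continuous $\xi_j$ satisfying

$$\frac{d\xi_j}{ds}=\gamma_j=\frac{\rho_c}{x_jx_j'}\,(\xi_{j+1}-\xi_j). \tag{5.4}$$

By (5.4), the oscillation $\max_j\xi_j-\min_j\xi_j$ never increases. Initially it is at most $n$.

Call an integer $k$ *good* if all coordinates of $x$ and $x'$ exceed $\delta$ throughout $[k,k+\delta^3]$. On such an interval the coefficients of (5.4) lie between $\rho_c$ and $\rho_c/\delta^2$. The propagator is then a stochastic matrix whose entries are all at least some $c_\delta>0$. It contracts the oscillation by a factor at most $1-c_\delta$.

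The marginals do not charge the boundary, and the drifts have constant finite mean modulus. Given $\varepsilon>0$, we can therefore choose $\delta$, independently of $t$, so that each $k$ is good with probability at least $1-\varepsilon$. For integer $t$, at least half of the integers $k<t$ are then good with probability at least $1-2\varepsilon$. On this event

$$\max_j|x_j(t)-x_j'(t)|\le n(1-c_\delta)^{t/2}.$$

Letting $t\to\infty$ and then $\varepsilon\to0$ gives $\mu=\mu'$. ∎

This completes the proof of the Theorem.

## 6. Discussion

On a finite ring with $b>3$, the alternating scenario of [1] holds exactly in the high-density limit. It is reached from any configuration, including a single-site condensate, within a time $N^{2+o(1)}$ in the sense of time averages.

The law of the B-sites is fixed by two properties of a single S-site. The current through it, into a B-site of occupation $X$, is $1/b+\rho_c/X$ to first order. The variance of that current per unit time is $\sigma^2$. Lighter B-sites are thus fed faster, although the microscopic rates favor heavier ones. The exponent $\alpha-1=\rho_c/\sigma^2$ measures this restoring effect against the noise.

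The trial function $F_0$ of [1] is the $b\to\infty$ limit of (2.6). For $b=4$, the value simulated there,

$$\sigma^2=\frac{13}{16},\qquad \alpha=\frac{21}{13},\qquad K_\infty=\frac{68}{21}\approx3.24,$$

and $F(x)$ vanishes as $x^{8/13}$ at the origin. The argument of [1] for a coherence length proportional to $\rho^2$ assumes that $F$ vanishes linearly, so that exponent deserves to be re-examined.

The value $K_\infty\approx2.98$ reported in [1] was extrapolated from long rings at densities up to 200, where many defects are present. The Theorem takes the limits in the other order and gives no rate of convergence. A heuristic estimate suggests that convergence is slow. Cutting off the sum (2.9) at $k\sim\sqrt\rho$, where an open pair can reach its neighbor, produces corrections of order $\rho^{-(b-3)/2}$.

Several questions remain open. They include the thermodynamic limit at fixed density, the range $b\le3$ where $\sigma^2$ is infinite, partial asymmetry, and the transition observed in [1] in two dimensions. For $1<b\le3$, Lemma 1 still shows that the S-sites are isolated, independent and critical in the high-density limit.
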